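\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Gal{\operatorname{Gal}}
\def\End{\operatorname{End}}
\def\Tr{\operatorname{Tr}}
\def\SL{\operatorname{SL}}
\def\SO{\operatorname{SO}}
\def\Mp{\operatorname{Mp}}
\def\eps{\varepsilon}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\Af{\mathbb{A}_{\mathrm{fin}}}
\def\Qbar{\overline{\mathbb{Q}}}

\begin{document}

\title[Congruences modulo 2 and analytic ranks]{Congruences modulo 2 and the analytic rank of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every weight two newform of prime level $N$ is congruent, modulo any given prime above $2$, to a newform of level $N$ and analytic rank zero. If its mod $2$ Galois representation has nonsolvable image, it is also congruent to one of analytic rank one. The first statement is false modulo every odd prime. We prove a version of it for Hilbert modular forms, we prove the second statement at all levels, and we obtain an analogue for $\SO(2n+1)$ under a multiplicity one hypothesis. As an application, we bound the number of newforms of analytic rank at least two in terms of the number of eigensystems modulo $2$.
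\end{abstract}
\maketitle

\tableofcontents

Let $f$ be a newform of weight two and trivial character. Its analytic rank $r(f)$ is the order of vanishing of $L(f,s)$ at the central point, which we normalize to be $s=\tfrac12$. The minimalist conjecture (see \cite{Br}) predicts that $r(f)\le 1$ for almost all newforms of large prime level. One can ask for forms of analytic rank zero or one with increasing precision:
\begin{enumerate}
\item in a given level;
\item in a positive proportion of the forms of a given level;
\item in a given level and a given congruence class.
\end{enumerate}
This paper concerns the third problem. In rank zero, it asks whether a given maximal ideal of the Hecke algebra lies in the support of the winding quotient. A congruence class may contain only a few forms, however large the level, so asymptotic formulas for moments say nothing about it.

Three groups of earlier results are relevant.
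\begin{enumerate}
\item[(I)] At large prime level, asymptotically at least $1/4$ of the newforms have analytic rank zero \cite{IS} and at least $7/16$ have analytic rank one \cite{KMV}. The exact averages of Michel and Ramakrishnan \cite{MR} produce forms whose algebraic central values are nonzero modulo a prime. These methods do not control the congruence class of the forms they find.
\item[(II)] In level one, where there is a single congruence class modulo $2$, Jin \cite{Jin} recently proved that every eigenform of weight divisible by $4$ has nonzero central value. Xue \cite{Xue} proved density one nonvanishing for each fixed quadratic twist. Both work with modular forms modulo $2$.
\item[(III)] Watkins \cite{Wat} conjectured that $2^{\operatorname{rank}E}$ divides the modular degree of an elliptic curve $E$, so that positive rank should force congruences modulo $2$; see also \cite{Du}. Calegari and Emerton \cite{CE} showed that odd modular degree implies even analytic rank. Kazalicki and Kohen \cite{KK} deduced rank zero in prime conductor by reducing the Gross--Kudla formula \cite{GK} modulo $2$.
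\end{enumerate}
The results in (III) are the closest to ours. They show that certain rational forms of positive rank admit some congruence, but say nothing about the rank of the congruent form. Here is the simplest case of what we prove.

\begin{theorem}\label{thm:prime}
Let $N$ be a prime, let $f\in S_2(\Gamma_0(N))$ be a newform, and let $\lambda$ be a place of $\Qbar$ above $2$.
\begin{enumerate}
\item[(i)] There is a newform $g_0$ of level $N$ with $g_0\equiv f \pmod\lambda$ and $r(g_0)=0$.
\item[(ii)] If the mod $\lambda$ Galois representation of $f$ has nonsolvable image, there is a newform $g_1$ of level $N$ with $g_1\equiv f\pmod\lambda$ and $r(g_1)=1$.
\end{enumerate}
\end{theorem}

There is no condition on the size of $N$, on the root number of $f$, or on its rank. In more detail, we obtain the following.
\begin{itemize}
\item Part (i) extends to Hilbert newforms of arbitrary level that transfer to a totally definite quaternion algebra, apart from one Eisenstein class (Theorem \ref{thm:zero}). It fails when $2$ is replaced by any odd prime (Example \ref{ex:37}).
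\item Part (ii) holds at every level (Theorem \ref{thm:one}). Consequently, if $J_0(N)(\Q)$ is finite, then the $2$-division field of $J_0(N)$ is solvable (Corollary \ref{cor:solv}).
\item An analogue of (i) holds for standard $L$-functions of any even degree, assuming multiplicity one modulo $2$ (Theorem \ref{thm:so}).
\item The minimalist conjecture at prime level follows from a counting statement about mod $2$ eigensystems (Corollary \ref{cor:count}). We do not prove that statement, and we do not improve the proportions in (I).
\end{itemize}

The proofs reduce a finite formula for the diagonal of a Hecke operator modulo $2$. Several ingredients come from elsewhere. The relation between diagonals of Brandt matrices, CM points and central values goes back to Eichler and Gross \cite{Gr}. Comparing powers of a quaternionic eigenform modulo $2$ is the idea of \cite{KK}. In rank one we use Chow--Heegner points \cite{DRS,DLF} together with the torsor of symmetric line bundles studied by Poonen with Stoll and with Rains \cite{PS,PR}. The role of involutions in Theorem \ref{thm:so} parallels their role in the $2$-modular representation theory of finite groups \cite{Ro}.

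We state the results, with examples and applications, in \S\ref{sec:results}, and prove them in \S\ref{sec:proofs}.

\section{Results}\label{sec:results}

\subsection{Main results}
Regard $\Qbar$ as a subfield of $\C$. Fix a place $\lambda$ of $\Qbar$ above $2$, with valuation ring $\mathcal O$ and residue field $\F=\overline{\F}_2$. A bar denotes reduction modulo $\lambda$.

By a \emph{newform} over a totally real field $F$ we mean a cuspidal Hilbert newform of parallel weight two and trivial central character. Its Hecke eigenvalues $a_{\mathfrak q}(f)$ are normalized in the classical way, so they are algebraic integers. We write $f\equiv g$ if $a_{\mathfrak q}(f)\equiv a_{\mathfrak q}(g)\pmod\lambda$ for every prime $\mathfrak q$ that divides neither $2$ nor the levels.

\begin{theorem}\label{thm:zero}
Let $f$ be a newform of level $\mathfrak n$ over $F$. Assume that
\begin{enumerate}
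\item[(a)] $[F:\Q]$ is even, or $f$ is in the discrete series at some finite place;
\item[(b)] $a_{\mathfrak q}(f)\not\equiv0\pmod\lambda$ for some prime $\mathfrak q\nmid2\mathfrak n$.
\end{enumerate}
Then there is a newform $g$ of level dividing $\mathfrak n$ with $g\equiv f$ and $L(g,\tfrac12)\ne0$.
\end{theorem}

\begin{remark}
For $F=\Q$, condition (a) holds whenever the level is not a square, because a principal series with trivial central character has even conductor exponent. Condition (b) excludes only the class whose semisimple mod $\lambda$ Galois representation $\bar\rho_f$ is trivial.
\end{remark}

\begin{theorem}\label{thm:one}
Let $f$ be a newform over $\Q$ of any level $N$, and suppose that $\bar\rho_f:\Gal(\Qbar/\Q)\to\SL_2(\F)$ has nonsolvable image. Then $J_0(N)(\Q)$ is infinite, and there is a newform $g$ of level dividing $N$ with $g\equiv f$ and $r(g)=1$.
\end{theorem}

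Neither theorem assumes multiplicity one modulo $2$. In higher rank we do need such an assumption.

Let $V$ be a positive definite quadratic space over $\Q$ of dimension $2n+1\ge3$, and put $G=\SO(V)$. Let $K=K_SK^S\subset G(\Af)$ be compact open, where $S$ is a finite set of primes containing $2$ and $K^S$ is a product of hyperspecial subgroups. Let $\mathcal H$ be the spherical Hecke ring over $\Z$ away from $S$. It acts on functions on the finite set
\[
X=G(\Q)\backslash G(\Af)/K.
\]
Let $X^\circ$ be the set of $x\in X$ for which $G(\Q)\cap xKx^{-1}$ has odd order. When $K$ is the stabilizer of a lattice, these are the classes in its genus with no proper automorphism of order two. We shall see that the space $M^\circ$ of functions $X\to\F$ supported on $X^\circ$ is stable under $\mathcal H$.

For $p\notin S$, let $E_p\in\mathcal H[1/p]$ be the element that acts on an unramified representation with Satake parameter $c_p\in\operatorname{Sp}_{2n}(\C)$ by $\det(1-p^{-1/2}c_p)$. We write $L(\pi,s)$ for the complete standard $L$-function defined by the doubling method.

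\begin{theorem}\label{thm:so}
Let $\chi:\mathcal H\to\F$ be a homomorphism whose eigenspace in $M^\circ$ is one-dimensional, and suppose that $\chi(E_p)\ne0$ for some $p\notin S$. Then there is an automorphic representation $\pi$ of $G$, trivial at infinity, such that $\pi^K\ne0$, the Hecke eigenvalues of $\pi$ reduce to $\chi$, and $L(\pi,s)$ does not vanish at $s=\tfrac12$.

More precisely, let $\mathcal A$ be the $\F$-algebra generated by $\mathcal H$ on the generalized $\chi$-eigenspace of $M^\circ$. Summing over such $\pi$ with multiplicity, we have
\[
\sum_\pi\dim\pi^K\ \ge\ \dim_{\F}\{a^2:a\in\mathcal A\}.
\]
\end{theorem}

For $n=1$, the condition on $E_p$ is the analogue of (b) above.

\subsection{Examples}

\begin{example}\label{ex:37}
A maximal order in the definite quaternion algebra of discriminant $37$ has three ideal classes, and its Brandt matrix at $2$ is
\[
\begin{pmatrix}1&1&1\\1&0&2\\1&2&0\end{pmatrix}.
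\]
The eigenvectors are $(1,1,1)$, $\phi=(0,1,-1)$ and $\psi=(2,-1,-1)$, with eigenvalues $3$, $-2$ and $0$. Here $\phi$ belongs to the newform of analytic rank one and $\psi$ to the newform of analytic rank zero. The pointwise square of $\phi$ is
\[
\phi^2=(0,1,1)=\tfrac23(1,1,1)-\tfrac13\psi.
\]
It is congruent to $\phi$ modulo $2$, yet its only cuspidal component is the form of rank zero. This is the mechanism behind Theorem \ref{thm:zero}.

The eigenvalues $-2$ and $0$ are incongruent modulo every odd prime $p$, so the two newforms have different mod $p$ Galois representations. Thus Theorem \ref{thm:prime}(i) is false for every odd $p$.
\end{example}

\begin{example}
The unique newform of level $11$ has analytic rank zero, and its mod $2$ image is $\SL_2(\F_2)$. So nonsolvability cannot be weakened to absolute irreducibility in Theorem \ref{thm:one}.
\end{example}

\subsection{Application: congruence primes and division fields}
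The first corollary extends the rank zero statement in (III) to coefficient fields of any degree, one prime above $2$ at a time.

\begin{corollary}\label{cor:cong}
Let $f$ be a newform over $\Q$ whose level $N$ is prime, or which satisfies (a) and (b). If $L(f,\tfrac12)=0$, then $f$ is congruent modulo $\lambda$ to a newform of level dividing $N$ that is not a Galois conjugate of $f$.
\end{corollary}

\begin{corollary}\label{cor:solv}
Let $N\ge1$. If $J_0(N)(\Q)$ is finite, then the extension $\Q(J_0(N)[2])/\Q$ is solvable.
\end{corollary}

\subsection{Application: the minimalist conjecture}
For a prime $N$, let $d(N)$ be the number of newforms of level $N$ over $\Q$. Let $s(N)$ be the number of congruence classes modulo $\lambda$ into which they fall.

\begin{corollary}\label{cor:count}
At least $s(N)$ newforms of prime level $N$ have analytic rank zero, and at least $s(N)-O(N^{1/2}\log N)$ have analytic rank one. Hence
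\[
\#\{f:r(f)\ge2\}\ \le\ d(N)-2s(N)+O(N^{1/2}\log N).
\]
\end{corollary}

Since $d(N)\sim N/12$, it follows that $s(N)\le(\tfrac12+o(1))d(N)$. Along any sequence of primes on which this upper bound is asymptotically attained, half of the newforms have analytic rank zero and half have analytic rank one.

\section{Proofs}\label{sec:proofs}

\subsection{The basic idea}\label{sec:idea}
In each proof we construct a vector that can be described in two ways. In characteristic zero it is a combination of period cycles, so it involves only forms with nonzero central value or derivative. Modulo $2$ it can be computed by linear algebra, and has a nonzero component in the prescribed congruence class.

The following variant of the Deligne--Serre lifting lemma compares the two descriptions.

\begin{lemma}\label{lem:lift}
Let $X$ be a finite set, and let a commutative ring $\mathcal H$ act on $\Z^X$ by matrices that are diagonalizable over $\C$. Let $\chi:\mathcal H\to\F$ be a homomorphism, and let $W\subset\C^X$ be a stable subspace. Suppose that $v_1,\dots,v_m\in W\cap\mathcal O^X$, and that the components of $\bar v_1,\dots,\bar v_m$ in the generalized $\chi$-eigenspace are linearly independent. Then the eigenvectors in $W$ whose eigenvalues reduce to $\chi$ span a space $W'$ of dimension at least $m$.
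\end{lemma}

\begin{proof}
For each system of eigenvalues $a:\mathcal H\to\mathcal O$ in $\C^X$ with $\bar a\ne\chi$, choose $h_a$ with $\bar a(h_a)\ne\chi(h_a)$. The operator $t=\prod_a(h_a-a(h_a))$ maps $W$ into $W'$ and preserves $\mathcal O^X$. Its reduction is invertible on the generalized $\chi$-eigenspace. The vectors $tv_i\in W'$ therefore have independent reductions, and so are independent.
\end{proof}

Next we record the finite formula. Let $G$ be a connected semisimple group over $F$ with $G(F\otimes\mathbb R)$ compact. Let $K\subset G(\Af)$ be a compact open subgroup, and give it volume one. Put
\[
X=G(F)\backslash G(\Af)/K,\qquad w_x=\#\bigl(G(F)\cap xKx^{-1}\bigr).
\]
We use the bilinear pairing
\[
(\phi,\psi)=\sum_{x\in X}\frac{\phi(x)\psi(x)}{w_x}=\int_{G(F)\backslash G(\Af)}\phi\psi .
\]
A compactly supported bi-$K$-invariant function $h$ acts by
\begin{equation}\label{eq:kernel}
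R(h)\phi(x)=\sum_{y\in X}\frac{k_h(x,y)}{w_y}\phi(y),\qquad
k_h(x,y)=\sum_{\gamma\in G(F)}h(x^{-1}\gamma y).
\end{equation}
The last sum is finite because $G(F)$ is discrete in $G(\Af)$. Sorting it by conjugacy classes $c$ of $G(F)$ gives
\begin{equation}\label{eq:diag}
k_h(x,x)=\sum_c k_{h,c}(x),\qquad k_{h,c}(x)=\sum_{\gamma\in c}h(x^{-1}\gamma x).
\end{equation}
Each $k_{h,c}$ is a function on $X$, and only finitely many are nonzero. For a connected reductive subgroup $H\subset G$, write
\[
P_H\psi(x)=\int_{H(F)\backslash H(\Af)}\psi(ux)\,du .
\]

\begin{lemma}\label{lem:unfold}
Let $\gamma\in c$. Suppose that $H$ centralizes $\gamma$, and that $H(F)$ has finite index $i$ in the centralizer of $\gamma$ in $G(F)$. If $P_H\psi=0$, then $(\psi,k_{h,c})=0$.
\end{lemma}

\begin{proof}
Unfolding gives
\[
(\psi,k_{h,c})=\frac1i\int_{H(\Af)\backslash G(\Af)}h(x^{-1}\gamma x)\,P_H\psi(x)\,dx .
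\]
The same identity for $|h|$ and $|\psi|$ shows absolute convergence.
\end{proof}

\subsection{On some results from the literature}
We use the following facts.

\smallskip\noindent
\textbf{(A) Jacquet--Langlands} \cite{JL}, \cite[\S56]{BH}. Let $B/F$ be a totally definite quaternion algebra and $G=B^\times/F^\times$. Multiplicity one and strong multiplicity one hold for $G$. The automorphic representations of $G$ that are trivial at infinity are characters $\omega\circ\operatorname{Nrd}$ with $\omega^2=1$, together with the transfers of the newforms that are in the discrete series wherever $B$ ramifies.

Let $v$ be a finite ramified place, and let $U^0\supset U^1\supset\cdots$ be the standard filtration of the unit group of the maximal order of $B_v$. A representation of $G(F_v)$ has a nonzero $U^{a-1}$-fixed vector exactly when its transfer has conductor exponent at most $a$.

\smallskip\noindent
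\textbf{(B) Waldspurger} \cite{Wal}. Let $\psi$ lie in the transfer to $G$ of a newform $g$, and let $H=E^\times/F^\times$ for a quadratic subfield $E\subset B$. If $P_H\psi\ne0$, then $L(g,\tfrac12)L(g\otimes\eta_E,\tfrac12)\ne0$. Here $\eta_E$ is the quadratic character of $E/F$.

\smallskip\noindent
\textbf{(C) Gross--Zagier and Kolyvagin.} Let $g$ be a newform over $\Q$ of level dividing $N$, with abelian variety $A_g$. Let $P\in X_0(N)(\Qbar)$ have complex multiplication by any order in an imaginary quadratic field $E$. Let $y\in J_0(N)(E)$ be the sum of the classes $(P')-(\infty)$ over the conjugates $P'$ of $P$ over $E$. If some homomorphism $J_0(N)\to A_g$ over $\Q$ sends $y$ to a point of infinite order, then $L(g,s)L(g\otimes\eta_E,s)$ has a simple zero at $s=\tfrac12$. This is the theorem of \cite{GZ} in the generality of \cite[Theorems 1.2 and 1.3]{YZZ}.

If $L(g,\tfrac12)\ne0$, then $A_g(\Q)$ is finite \cite{KL,Ka}. The condition $L(g,\tfrac12)\ne0$ is invariant under Galois conjugation of $g$ \cite{Sh}.

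\smallskip\noindent
\textbf{(D) Symmetric line bundles} \cite[\S2]{Mu}, \cite{PR}. Let $J$ be an abelian variety over $\Q$ with Poincar\'e bundle $\mathcal P$, and write the Weil pairing $e_2$ on $2$-torsion additively. Every self-dual homomorphism $t:J\to J^\vee$ equals $\phi_{\mathcal L}$ for a symmetric line bundle $\mathcal L$ over $\Qbar$, and then $\mathcal L^2\cong(1,t)^*\mathcal P$. There is a function $Q_{\mathcal L}:J[2]\to\F_2$ such that
\begin{gather*}
Q_{\mathcal L}(x+y)=Q_{\mathcal L}(x)+Q_{\mathcal L}(y)+e_2(x,ty),\\
Q_{\mathcal L\otimes\alpha}(x)=Q_{\mathcal L}(x)+e_2(x,\alpha),\qquad
Q_{\sigma\mathcal L}(\sigma x)=Q_{\mathcal L}(x)
\end{gather*}
for $\alpha\in J^\vee[2]$ and $\sigma\in\Gal(\Qbar/\Q)$.

\smallskip\noindent
\textbf{(E) Theta lifts.} Let $\pi$ be an automorphic representation of $\SO(V)$, with $V$ as in Theorem \ref{thm:so}. If $\pi$ has a nonzero theta lift to $\Mp_{2r}$ for some $0\le r<n$, then $p^{1/2}$ is an eigenvalue of its Satake parameter at each odd unramified prime $p$ \cite{Ku}. (For $r=0$, the hypothesis means that $\pi$ is trivial.) If those lifts vanish and the lift to $\Mp_{2n}$ does not, then $L(\pi,s)$ does not vanish at $s=\tfrac12$, by the Rallis inner product formula \cite{GQT,Ya}. These results are usually stated for $\mathrm O(V)=\SO(V)\times\{\pm1\}$, and we apply them to the automorphic extensions of $\pi$.

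\smallskip\noindent
\textbf{(F) The Eisenstein ideal} \cite[II.9, II.11, II.14]{Ma}. For $N$ prime, the order of $(0)-(\infty)$ in $J_0(N)$ is the numerator of $(N-1)/12$. If some newform of level $N$ has reducible mod $2$ representation, this order is even.

\subsection{Proof of Theorem \ref{thm:zero}}
If $[F:\Q]$ is even, let $B$ be the quaternion algebra ramified exactly at the infinite places. Otherwise let it ramify also at one finite place $v$ where $f$ is in the discrete series. Put $G=B^\times/F^\times$. Take $K$ of type $K_0(\mathfrak n)$ at the split places. At $v$ take the image of $U^{a-1}$, where $a$ is the exponent of $v$ in $\mathfrak n$.

By (A), we have $\C^X=\bigoplus_\pi\pi^K$. The infinite-dimensional $\pi$ in this sum correspond to newforms of level dividing $\mathfrak n$, and $f$ is among them. The operators $T_{\mathfrak q}$, $\mathfrak q\nmid2\mathfrak n$, have integer matrices, are self-adjoint for $(\ ,\ )$, and separate the summands. Hence the summands are mutually orthogonal.

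Let $W$ be the sum of those $\pi^K$ for which $\pi$ is a character or corresponds to a newform with nonzero central value.

\begin{lemma}\label{lem:square}
If $\xi$ lies in one of the summands $\pi^K$, then its pointwise square $\xi^2$ lies in $W$.
\end{lemma}

\begin{proof}
The summands are pairwise nonisomorphic simple modules over the algebra of all compactly supported bi-$K$-invariant complex functions. That algebra therefore surjects onto $\prod_\pi\End(\pi^K)$. By orthogonality, the operator $\phi\mapsto(\phi,\xi)\xi$ belongs to this product, so it equals $R(h)$ for some $h$. By \eqref{eq:kernel} we have $k_h(x,y)=\xi(x)\xi(y)$, and \eqref{eq:diag} gives
\[
\xi^2=\sum_c k_{h,c}.
\]

Let $\psi$ belong to a summand that is not in $W$. We have $P_G\psi=0$, so $\psi$ is orthogonal to the term $c=\{1\}$. A nontrivial $\gamma\in G(F)$ lifts to an element generating a quadratic subfield $E\subset B$. Its centralizer in $G(F)$ contains the rational points of the torus $H=E^\times/F^\times$ with index at most two. By (B) we have $P_H\psi=0$, so $\psi$ is orthogonal to the corresponding term by Lemma \ref{lem:unfold}. Thus $(\psi,\xi^2)=0$.
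\end{proof}

Choose an eigenvector $\phi\in\mathcal O^X$ with the eigenvalues of $f$, scaled so that $\bar\phi\ne0$. Choose $\sigma$ in the decomposition group of $\lambda$ that induces $a\mapsto a^{1/2}$ on $\F$, and put $\xi=\sigma\circ\phi$. Then $\xi$ is an eigenvector of all the $T_{\mathfrak q}$, so it lies in a single summand. We obtain
\[
\xi^2\in W\cap\mathcal O^X,\qquad \overline{\xi^2}=\bar\phi .
\]
By Lemma \ref{lem:lift}, some summand of $W$ has eigenvalues congruent to those of $f$.

The eigenvalues of a character are $\pm(\mathrm N\mathfrak q+1)$, which are even for $\mathfrak q\nmid2\mathfrak n$. So (b) shows that this summand is not a character. It corresponds to the required newform $g$. \qed

\subsection{Proof of Theorem \ref{thm:one}}\label{sec:one}
Write $C=X_0(N)$ and $J=J_0(N)$, and let $j:C\to J$ be the embedding based at $\infty$. We identify $J^\vee$ with $J$ by $j^*$.

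Let $\T\subset\End J$ be the ring generated by the $T_q$ for primes $q\nmid2N$. The Weil pairing $e$ on the $2$-adic Tate module $\operatorname{Ta}J$ is perfect and alternating, and $\T$ acts by self-adjoint operators. Let $\mathfrak m\subset\T$ be the maximal ideal attached to $f$ and $\lambda$, and let $\eps\in\T\otimes\Z_2$ be the corresponding idempotent.

Let $\mathcal S=(\T\otimes\Q)\cap\End J$. For $t\in\mathcal S$, pull back $(1,t)^*\mathcal P$ to $C$ and subtract a multiple of $\infty$ to reach degree zero. This defines a point $z_t\in J(\Q)$, which is additive in $t$. We first show that some $\eps z_t$ has infinite order in $J(\Q)\otimes\Z_2$.

By Dickson's classification, the image of $\bar\rho_f$ is conjugate in $\SL_2(\F)$ to $\SL_2(\F_{2^r})$ for some $r\ge2$.

\begin{lemma}\label{lem:frob}
There is $\tau\in\Gal(\Qbar/\Q)$ such that $\tau-1$ is bijective on every Galois-stable subgroup of $\eps J[2]$.
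\end{lemma}

\begin{proof}
The image of $\bar\rho_f$ contains an element of nonzero trace, so $T_q\notin\mathfrak m$ for some $q\nmid2N$. Let $\tau$ be a Frobenius element at $q$. On $J[2]$, the Eichler--Shimura relation reads $(\tau-1)^2=T_q\tau$. The right side is invertible on $\eps J[2]$. Hence $\tau-1$ is injective, and so bijective, on each stable subgroup.
\end{proof}

Let $E_\lambda$ be the completion at $\lambda$ of the coefficient field of $f$, with integers $\mathcal O_\lambda$ and residue field $k$. It is a direct factor of $\T\otimes\Q_2$. Since $f$ is new of level $N$, the corresponding summand $V_\lambda$ of $\operatorname{Ta}J\otimes\Q_2$ has dimension two over $E_\lambda$.

Let $\operatorname{pr}$ be the projection onto $V_\lambda$, and fix a basis of the Galois-stable lattice $\mathcal O_\lambda\cdot\operatorname{pr}(\operatorname{Ta}J)$. Reduction gives a Galois-equivariant map
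\[
\beta:J[2]\longrightarrow k^2,\qquad \beta\circ\eps=\beta,
\]
where Galois acts on $k^2$ through $\bar\rho_f$. Its image $Y$ is a Galois-stable subgroup that spans $k^2$ over $k$.

\begin{lemma}\label{lem:t}
For every $\F_2$-linear map $\ell:k\to\F_2$ there is $t\in\mathcal S$ such that
\[
e_2(x,ty)=\ell\bigl(\det(\beta x,\beta y)\bigr)\qquad\text{for all }x,y\in J[2].
\]
\end{lemma}

\begin{proof}
The field $E_\lambda$ acts self-adjointly and $e$ is alternating. So $V_\lambda$ is orthogonal to the other summands, and the restriction of $e$ to it is $\Tr_{E_\lambda/\Q_2}(b_0\det)$ for some $b_0\in E_\lambda^\times$.

Lift the composite $\mathcal O_\lambda\to k\to\F_2$ to a $\Z_2$-linear map $\mathcal O_\lambda\to\Z_2$, and write the lift as $a\mapsto\Tr(ba)$. The element $t'=b/b_0$ of $E_\lambda\subset\T\otimes\Q_2$ satisfies
\[
e(x,t'y)=\Tr\bigl(b\det(\operatorname{pr}x,\operatorname{pr}y)\bigr)\in\Z_2
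\qquad\text{for }x,y\in\operatorname{Ta}J.
\]
As $e$ is perfect, $t'$ preserves $\operatorname{Ta}J$.

Now $\mathcal S$ is the set of elements of $\T\otimes\Q$ that preserve $H_1(J(\C),\Z)$. Hence $t'\in\mathcal S\otimes\Z_2$. Take $t\in\mathcal S$ congruent to $t'$ modulo $2$.
\end{proof}

\begin{lemma}\label{lem:noquad}
There is an $\F_2$-linear map $\ell:k\to\F_2$ for which no Galois-invariant function $Q:Y\to\F_2$ satisfies
\begin{equation}\label{eq:Q}
Q(u+v)=Q(u)+Q(v)+\ell(\det(u,v))\qquad\text{for all }u,v\in Y.
\end{equation}
\end{lemma}

\begin{proof}
Make a change of coordinates of determinant one on $\F^2$, so that the Galois image becomes $\SL_2(\F_{2^r})$. Choose $u=(u_1,u_2)\in Y$ with $u_2\ne0$. For $a\in\F_{2^r}$ put
\[
v_a=\begin{pmatrix}1&a\\0&1\end{pmatrix}u-u=(au_2,0)\in Y .
\]
Then $\det(u,v_a)=au_2^2$ lies in $k$. Choose $\ell$ with $\ell(u_2^2)=1$.

Suppose that $Q$ exists. Invariance gives $Q(u+v_a)=Q(u)$, so $Q(v_a)=\ell(au_2^2)$ by \eqref{eq:Q}. The diagonal matrices permute the nonzero $v_a$ transitively. Therefore $\ell(au_2^2)=1$ for every $a\ne0$. This is impossible for an additive function on a group of order at least four.
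\end{proof}

\begin{lemma}\label{lem:nontorsion}
For some $t\in\mathcal S$, the element $\eps z_t$ is nonzero in $J(\Q)\otimes\Q_2$.
\end{lemma}

\begin{proof}
Take $\ell$ from Lemma \ref{lem:noquad}, then $t$ from Lemma \ref{lem:t}, and then $\mathcal L$ from (D). Suppose that $\eps z_t$ is torsion. By Lemma \ref{lem:frob}, the group $\eps J[2]$ has no nonzero rational point, so $\eps(J(\Q)\otimes\Z_2)$ is torsion-free. Hence $\eps z_t=0$.

Let $y\in J(\Qbar)$ be the class of $j^*\mathcal L$, moved to degree zero by a multiple of $\infty$. Then
\[
2y=z_t,\qquad \sigma y-y=\sigma\mathcal L\otimes\mathcal L^{-1}\in J[2].
\]
So this cocycle represents the Kummer class of $z_t$ in $H^1(\Q,J[2])$. The Kummer map is $\T$-linear, and therefore the $\eps$-component of the cocycle is a coboundary.

After tensoring $\mathcal L$ with a $2$-torsion point, we may assume that $\sigma\mathcal L\otimes\mathcal L^{-1}$ lies in $(1-\eps)J[2]$ for every $\sigma$. That subgroup is orthogonal to $\eps J[2]$. By (D),
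\[
Q_{\mathcal L}(\sigma x)=Q_{\sigma\mathcal L}(\sigma x)=Q_{\mathcal L}(x)\qquad\text{for }x\in\eps J[2].
\]

Let $Z$ be the kernel of $\beta$ on $\eps J[2]$. By the choice of $t$,
\[
Q_{\mathcal L}(x+z)=Q_{\mathcal L}(x)+Q_{\mathcal L}(z)\qquad\text{for }x\in\eps J[2],\ z\in Z.
\]
In particular, $Q_{\mathcal L}$ is additive and invariant on $Z$. Since $Z=(\tau-1)Z$, it vanishes on $Z$. So it descends to an invariant function on $Y$ satisfying \eqref{eq:Q}. This contradicts Lemma \ref{lem:noquad}.
\end{proof}

In particular, $J(\Q)$ is infinite. It remains to relate the points $z_t$ to CM points.

The operators $T_q$, for primes $q\nmid2N$, span $\T\otimes\Q$ linearly. Indeed, a linear form killing all of them gives a relation $\sum_g b_g\,a_q(g)=0$ among distinct newforms. Such a relation is trivial by the Chebotarev theorem and the independence of the characters of nonisomorphic irreducible Galois representations. So we may take $t=T_q$ in Lemma \ref{lem:nontorsion}.

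The Hecke correspondence $T_q$ is a divisor on $C\times C$, defined over $\Q$, which does not contain the diagonal $\Delta$. By the seesaw principle, its line bundle differs from $(j\times T_qj)^*\mathcal P$ by multiples of $\infty\times C$ and $C\times\infty$. Hence $z_{T_q}$ is the class of $T_q\cdot\Delta$ minus a multiple of $\infty$.

A noncuspidal point of $T_q\cdot\Delta$ represents an elliptic curve with an endomorphism of degree $q$, and is therefore a CM point. The divisor $T_q\cdot\Delta$ is Galois-stable, and cuspidal divisors of degree zero are torsion by the Manin--Drinfeld theorem. Up to torsion, then, $z_{T_q}$ is an integral combination of points $y$ of the kind considered in (C).

Since $\eps z_{T_q}\ne0$, the vector $z_{T_q}\in J(\Q)\otimes\Qbar$ has a nonzero eigencomponent at some newform $g$, of level dividing $N$, whose maximal ideal at $\lambda$ is $\mathfrak m$. The vector is rational, so its components at all conjugates of $g$ are also nonzero. After conjugating $g$ by the decomposition group of $\lambda$, we may assume that $g\equiv f$.

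Some homomorphism $J\to A_g$ over $\Q$ now sends $z_{T_q}$ to a point of infinite order, and so does the same for one of the points $y$. By the first part of (C), we have $r(g)\le1$. By the second part, $r(g)\ne0$, because $A_g(\Q)$ is infinite. \qed

\subsection{Proof of Theorem \ref{thm:so}}
We use the notation of \S\ref{sec:idea}. The Weyl group of $\SO(2n+1)$ contains $-1$, so the Cartan decomposition gives $h(g^{-1})=h(g)$ for $h\in\mathcal H$. Thus $k_h$ is symmetric, and $R(h)$ is diagonalizable over $\C$.

The integer $k_h(x,y)$ is divisible by both $w_x$ and $w_y$. If $w_x$ is even and $w_y$ is odd, then $k_h(x,y)/w_y$ is even. Hence $M^\circ$ is stable under $\mathcal H$, and $h$ acts on it by the symmetric matrix $(\bar k_h(x,y))_{x,y\in X^\circ}$. Write $\langle\ ,\ \rangle$ for the dot product on $M^\circ$. The generalized eigenspaces are mutually orthogonal, so the dot product is nondegenerate on the generalized $\chi$-eigenspace $M^\circ_\chi$.

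Define an integer-valued function on $X$ by
\[
\iota_h(x)=\sum_{\gamma\in G(\Q),\ \gamma^2=1}h(x^{-1}\gamma x).
\]
Pairing $\gamma$ with $\gamma^{-1}$ in \eqref{eq:kernel} shows that $\iota_h(x)\equiv k_h(x,x)\pmod2$. In particular, $\bar\iota_h\in M^\circ$. The off-diagonal terms of a symmetric bilinear form cancel in characteristic two, and $\bar\iota_h$ takes values in $\F_2$. Therefore
\begin{equation}\label{eq:char}
\langle h\psi,\psi\rangle=\sum_{x\in X^\circ}\bar\iota_h(x)\psi(x)^2=\langle\bar\iota_h,\psi\rangle^2
\qquad\text{for }\psi\in M^\circ.
\end{equation}

Let $\mathfrak a$ be the maximal ideal of $\mathcal A$. The orthogonal complement of $\mathfrak aM^\circ_\chi$ in $M^\circ_\chi$ is the $\chi$-eigenspace, which is a line. By Nakayama's lemma, $M^\circ_\chi$ has a single generator $\psi_0$. It is a faithful module, so it is free of rank one over $\mathcal A$. For $a\in\mathcal A$, equation \eqref{eq:char} gives
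\[
\langle\bar\iota_h,a\psi_0\rangle^2=\langle h\psi_0,a^2\psi_0\rangle .
\]
This vanishes for all $h$ exactly when $a^2=0$. So the components of the $\bar\iota_h$ in $M^\circ_\chi$ span a space of dimension
\[
m=\dim\mathcal A-\dim\{a:a^2=0\}=\dim\{a^2:a\in\mathcal A\}\ \ge1.
\]

Fix an orthogonal decomposition of the space of automorphic forms into irreducibles. Call a summand $\pi$ \emph{distinguished} if $P_{\SO(U^\perp)}$ is nonzero on it for some subspace $U\subset V$ of dimension at most $n$. Let $W$ be the sum of the corresponding spaces $\pi^K$.

If $\gamma^2=1$, one eigenspace $U$ of $\gamma$ has dimension at most $n$. The identity component of the centralizer of $\gamma$ is $H=\SO(U)\times\SO(U^\perp)$. By Fubini's theorem, $P_H$ vanishes on every summand that is not distinguished. Lemma \ref{lem:unfold} then shows that $\iota_h\in W$ for all $h$. By Lemma \ref{lem:lift}, the distinguished $\pi$ whose eigenvalues reduce to $\chi$ satisfy $\sum\dim\pi^K\ge m$.

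Let $\pi$ be one of these. Choose $\psi\in\pi$ and $U$ with $P_{\SO(U^\perp)}\psi\ne0$, and let $\mathbf u\in V^r$ be a basis of $U$, where $r\le n$. Consider the theta lift of $\psi$ to $\Mp_{2r}$ formed with the Gaussian at infinity and a Schwartz function $\Phi$ on $V(\Af)^r$. By Witt's theorem, its Fourier coefficient at the Gram matrix of $\mathbf u$ is a nonzero multiple of
\[
\int_{\SO(U^\perp)(\Af)\backslash G(\Af)}\Phi(x^{-1}\mathbf u)\,P_{\SO(U^\perp)}\psi(x)\,dx .
\]
The map $x\mapsto x^{-1}\mathbf u$ identifies the domain of integration with a closed subset of $V(\Af)^r$. So the integral is nonzero for a suitable $\Phi$, and $\pi$ has a nonzero lift to $\Mp_{2r}$.

If $\pi$ had a nonzero lift to $\Mp_{2r'}$ for some $r'<n$, then $E_p$ would annihilate $\pi^K$ by (E). This contradicts $\chi(E_p)\ne0$. Hence the first nonzero lift is the one to $\Mp_{2n}$, and (E) shows that $L(\pi,s)$ does not vanish at $s=\tfrac12$. \qed

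\subsection{Proofs of applications}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
There are no cusp forms of weight two and level one, so (ii) follows from Theorem \ref{thm:one}. Part (i) follows from Theorem \ref{thm:zero} unless $a_q(f)\equiv0\pmod\lambda$ for all $q\nmid2N$.

In that remaining case $\bar\rho_f$ is trivial, and the class $c$ of $(0)-(\infty)$ has even order by (F). Define $\T$, $\mathfrak m$ and $\eps$ as in \S\ref{sec:one}. Since $T_qc=(q+1)c$, the $2$-primary part of $c$ is killed by a power of $\mathfrak m$, and so is fixed by $\eps$.

Let $\mathbf e\in H_1(X_0(N),\Q)$ be the winding element, which represents integration along the imaginary axis. Its image in $H_1(X_0(N),\Q/\Z)$ is $\pm c$. Hence $\eps\mathbf e\ne0$. So $\mathbf e$ has nonzero image in $H_1(A_g,\Q)$ for some newform $g\equiv f$. Some conjugate of $g$ then has nonzero central value, and so does $g$ by (C).
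\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cong}]
Theorem \ref{thm:prime} or Theorem \ref{thm:zero} gives $g\equiv f$ with $L(g,\tfrac12)\ne0$. By (C), $g$ is not a conjugate of $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:solv}]
For $M\mid N$, the group $J_0(M)(\Q)$ is finite. By Theorem \ref{thm:one}, $\bar\rho_f$ has solvable image for every newform $f$ of level dividing $N$. By the Brauer--Nesbitt theorem, each composition factor of $J_0(N)[2]\otimes\F$ occurs in one of these representations. The Galois group in question is therefore an extension of a solvable group by a $2$-group.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
By Theorem \ref{thm:prime}, it suffices to show that $O(N^{1/2}\log N)$ congruence classes have solvable image.

By Dickson's classification, a solvable finite subgroup of $\SL_2(\F)$ that acts semisimply is cyclic of odd order, or dihedral of twice odd order. So $\bar\rho_f$ is determined by a field $E$ of degree at most two, unramified at finite primes outside $2N$, and a character of odd order of $\Gal(\Qbar/E)$. There are boundedly many such fields.

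Inertia at $N$ acts unipotently, so the character is unramified outside $2$. Since its order is odd, its conductor divides $2$. The number of such characters is at most a constant times the class number of $E$, which is $O(N^{1/2}\log N)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} A. Brumer, \emph{The rank of $J_0(N)$}, Ast\'erisque 228 (1995), 41--68.

\bibitem{BH} C. Bushnell and G. Henniart, \emph{The local Langlands conjecture for $\mathrm{GL}(2)$}, Springer, 2006.

\bibitem{CE} F. Calegari and M. Emerton, \emph{Elliptic curves of odd modular degree}, Israel J. Math. 169 (2009).

\bibitem{DRS} H. Darmon, V. Rotger and I. Sols, \emph{Iterated integrals, diagonal cycles and rational points on elliptic curves}, Publ. Math. Besan\c con (2012).

\bibitem{DLF} N. Dogra and S. Le Fourn, \emph{Quadratic Chabauty for modular curves and modular forms of rank one}, Math. Ann. 380 (2021).

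\bibitem{Du} N. Dummigan, \emph{On a conjecture of Watkins}, J. Th\'eor. Nombres Bordeaux 18 (2006).

\bibitem{GQT} W. T. Gan, Y. Qiu and S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. 198 (2014).

\bibitem{Gr} B. Gross, \emph{Heights and the special values of $L$-series}, CMS Conf. Proc. 7 (1987), 115--187.

\bibitem{GK} B. Gross and S. Kudla, \emph{Heights and the central critical values of triple product $L$-functions}, Compositio Math. 81 (1992).

\bibitem{GZ} B. Gross and D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986).

\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{The non-vanishing of central values of automorphic $L$-functions and Landau--Siegel zeros}, Israel J. Math. 120 (2000).

\bibitem{JL} H. Jacquet and R. Langlands, \emph{Automorphic forms on $\mathrm{GL}(2)$}, Lecture Notes in Math. 114, Springer, 1970.

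\bibitem{Jin} S. Jin, \emph{Zagier's central period conjecture and determination of eigenforms by fixed quadratic twists}, arXiv:2612.28377.

\bibitem{Ka} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004), 117--290.

\bibitem{KK} M. Kazalicki and D. Kohen, \emph{On a special case of Watkins' conjecture}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem{KL} V. Kolyvagin and D. Logachev, \emph{Finiteness of the Shafarevich--Tate group and the group of rational points for some modular abelian varieties}, Algebra i Analiz 1 (1989).

\bibitem{KMV} E. Kowalski, P. Michel and J. VanderKam, \emph{Non-vanishing of high derivatives of automorphic $L$-functions at the center of the critical strip}, J. Reine Angew. Math. 526 (2000).

\bibitem{Ku} S. Kudla, \emph{On the local theta-correspondence}, Invent. Math. 83 (1986).

\bibitem{Ma} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).

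\bibitem{MR} P. Michel and D. Ramakrishnan, \emph{Consequences of the Gross--Zagier formulae: stability of average $L$-values, subconvexity, and non-vanishing mod $p$}, in Number theory, analysis and geometry, Springer, 2012.

\bibitem{Mu} D. Mumford, \emph{On the equations defining abelian varieties I}, Invent. Math. 1 (1966).

\bibitem{PR} B. Poonen and E. Rains, \emph{Self cup products and the theta characteristic torsor}, Math. Res. Lett. 18 (2011).

\bibitem{PS} B. Poonen and M. Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. 150 (1999).

\bibitem{Ro} G. R. Robinson, \emph{The Frobenius--Schur indicator and projective modules}, J. Algebra 126 (1989).

\bibitem{Sh} G. Shimura, \emph{On the periods of modular forms}, Math. Ann. 229 (1977).

\bibitem{Wal} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. 54 (1985).

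\bibitem{Wat} M. Watkins, \emph{Computing the modular degree of an elliptic curve}, Experiment. Math. 11 (2002).

\bibitem{Xue} H. Xue, \emph{Proportion of Hecke eigenforms with nonzero central $L$-values II}, arXiv:2612.44072.

\bibitem{Ya} S. Yamana, \emph{$L$-functions and theta correspondences}, Invent. Math. 196 (2014).

\bibitem{YZZ} X. Yuan, S.-W. Zhang and W. Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Stud. 184, Princeton Univ. Press, 2013.

\end{thebibliography}
\end{document}
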